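\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\CoEnd}{\mathrm{CoEnd}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{A first-vertex proof of the symmetric join operad theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adamaszek and Jones that the symmetric join operad is $E_\infty$ and coacts naturally on simplicial chains. If the empty face is kept, a tensor power of the chains of a simplex is a single exterior algebra. In that algebra a cycle divisible by a generator is zero, so the coalgebra axiom can be checked by looking only at the first vertex. We also correct the claim about units in the original statement.
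\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $k\ne0$. For a simplicial set $Y$, let $C(Y)$ and $N(Y)$ be its unnormalized and normalized chains. Let $\eps$ be the augmentation, which is $1$ on vertices and $0$ in positive degrees.

The main theorem of Adamaszek and Jones \cite{AJ} says that their symmetric join operad $\fj$, recalled in Section~\ref{s:def}, is a unital $E_\infty$-operad and that $C(Y)$ is naturally a $\fj$-coalgebra. We prove it in the following form.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] The compositions of $\fj$ are associative and equivariant. In positive arities, $\fj$ has a left identity $u$, each $\fj(n)$ is a nonnegatively graded complex of free $k[\Sigma_n]$-modules, and there is a quasi-isomorphism of operads $\fj\to\Com$.
\item[(b)] For every simplicial set $Y$, both $C(Y)$ and $N(Y)$ are naturally $\fj$-coalgebras on which $u$ acts as the identity. Hence their duals are naturally $\fj$-algebras.
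\item[(c)] In positive arities these coactions factor through a quasi-isomorphic quotient $\fs$ of $\fj$ in which $u$ is a two-sided identity. This quotient extends to an operad with $\fs(0)=k$, acting by $\eps$, for which \textup{(a)} and \textup{(b)} hold in all arities $n\ge0$.
\end{enumerate}
\end{theorem}

The statement departs from that of \cite{AJ} only in its treatment of the word ``unital'', and this departure is necessary. It is true by definition that $\fj(0)=k$. But with the compositions defined in \cite{AJ}, the operad $\fj$ has no right identity, and $\fj(0)$ cannot be made to serve as a counit. Section~\ref{s:counter} gives short counterexamples. Parts (a) and (b) prove all the remaining assertions for the original operad, and (c) supplies both kinds of unit. Remark~\ref{r:same} obtains a two-sided identity without changing the complexes $\fj(n)$. All references to \cite{AJ} are to the arXiv text.

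\subsection*{Previous proofs}
The argument of \cite{AJ} develops a symmetric join of $\mathcal O\Sigma$-sets and verifies a series of coherence diagrams for it. It computes the homology using the realization theory of crossed simplicial groups \cite{FL}.

Up to sign conventions, $\fs$ is the surjection operad of McClure--Smith \cite{MS} and Berger--Fresse \cite{BF}, who establish its properties by calculating with explicit signed formulas. To obtain the $\fj$-coaction from their results, one must also check that the compositions and signs of $\fj$ match theirs. That calculation is described as tedious, and omitted, in \cite{AJ}.

There are two more conceptual approaches. Medina-Mardones \cite{MM} gives a short construction of an $E_\infty$-coaction from the Alexander--Whitney map, the augmentation and the join product. It uses a different operad, which an appendix relates to the surjection operad by imposing further relations. Brumfiel and Morgan \cite{BM} treat the surjection operad, including the sign convention of \cite{AJ}. They construct its compositions and coaction recursively from contractions $h$ with $h^2=0$, prove the axioms by uniqueness theorems, and identify the resulting maps with the closed formulas by induction.

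\subsection*{What is new}
The contribution is the proof, together with the corrections in Section~\ref{s:counter}. We extend the coaction to non-surjective words and to the empty face, and take quotients only at the end. Before the quotients are taken, the target is an exterior algebra, and multiplication by any generator contracts it. The coaction is ``shuffle, then multiply the vertices''. Its associativity follows because every shuffle starts at the first vertex (Proposition~\ref{p:key}). Multiplying vertices also computes the homology of $\fj$.

The proof needs no symmetric joins, realization theorem, presentation by generators, recursive construction or comparison of signs. Lemma~\ref{l:cone} is an elementary case of the uniqueness principle used in \cite{BM}, which goes back to Prout\'e \cite{P}. The use of shuffles comes from \cite{AJ}, and the exterior product is the join product of \cite{MM}.

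\subsection*{Conventions}
We use the Koszul sign rule. Unless arity zero is mentioned, operads are indexed by nonempty finite sets, and an identity is not part of the definition. A coalgebra structure on $D$ is an operad map to $\CoEnd(D)$, where $\CoEnd(D)(S)=\Hom(D,D^{\otimes S})$. We put $\Com=\CoEnd(k)$.

Apart from elementary homological algebra, we use only the classical shuffle product \cite[\S5]{EM}, which is needed to define $\fj$. It is a natural, associative, unital and graded commutative chain map
\[
\times\colon C(X)\otimes C(Y)\to C(X\times Y),
\]
and it passes to normalized chains. For simplices $x,y$ of dimensions $p,q$, the chain $x\times y$ is a signed sum with one simplex for each lattice path from $(0,0)$ to $(p,q)$ with steps $(1,0)$ and $(0,1)$. The vertices of that simplex are the pairs $(x(i),y(j))$ as $(i,j)$ runs along the path.

\section{The operad}\label{s:def}

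Let $P(S)$ be the following simplicial set. A $d$-simplex is a word $f=(f(0),\dots,f(d))$ in the alphabet $S$, together with a total order on each fibre $f^{-1}(s)$. A face deletes a position. A degeneracy doubles a position, and the two copies are consecutive in the fibre order, with the left one first.

For $T=\bigsqcup_{s\in S}T_s$, define
\[
\Psi\colon P(S)\times\prod_{s\in S}P(T_s)\to P(T),
\qquad \Psi(f;(g_s))(i)=g_{f(i)}(i).
\]
The fibre over $t\in T_s$ is ordered as a subset of $g_s^{-1}(t)$. For $S=\{1,\dots,n\}$ these are the simplicial set underlying $\mathcal O\Sigma_n$ and the map $\Psi$ of \cite[\S3.2]{AJ}.

The map $\Psi$ commutes with deleting positions, doubling positions and renaming letters. It is also associative. Indeed, either bracketing of a triple composite of $f$, $(g_s)$, $(h_t)$ finds its $i$th letter by reading $s=f(i)$, then $t=g_s(i)$, then $h_t(i)$, and takes its fibre orders from the $h_t$. So the complexes
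\[
\fp(S)=C(P(S))
\]
form an operad, whose composition $\gamma$ is the shuffle product followed by $\Psi$. The word $u$ of length one in a one-letter alphabet is a left identity.

If $f$ or some $g_s$ omits a letter of its alphabet, so does $\Psi(f;(g_s))$. The non-surjective words therefore span a differential ideal of $\fp$. Let $\fa$ be the quotient, and let $L$ be a copy of $k$ in degree $-1$. The \emph{symmetric join operad} is the operadic desuspension
\[
\fj(S)=\fa(S)\otimes\CoEnd(L)(S).
\]
For $|S|=n$ the second factor is the sign representation in degree $1-n$. Thus $\fj(n)_d$ has as a basis the surjective words of length $n+d$ with fibre orders. There are none for $d<0$, and $\Sigma_n$ permutes them freely, up to sign. This proves all of (a) except the quasi-isomorphism.

In \cite{AJ} there is also a component $\fj(0)=k$, spanned by the empty word. The products of pairs that define its insertion into other operations and its coaction have no relative simplices, so these maps are zero. Adjoining it therefore affects neither associativity nor the coalgebra axioms.

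\section{The coaction}\label{s:coaction}

For a finite set $Z$, let $E(Z)$ be the exterior algebra on generators $z\in Z$ of degree $1$. Its differential is the derivation with $\partial z=1$. There is a canonical isomorphism of differential graded algebras
\[
E(S\times V)=E(V)^{\otimes S},
\]
under which $(s,v)$ is the generator $v$ in the factor indexed by $s$. It is compatible with permutations of $S$.

\begin{lemma}\label{l:cone}
Let $B$ be a nonnegatively graded complex with a homogeneous basis, and let $H\colon B\to E(Z)$ be a chain map. If for each basis element $b$ there is a $z\in Z$ with $H(b)\in zE(Z)$, then $H=0$.
\end{lemma}

\begin{proof}
By induction on degree we may assume $H(\partial b)=0$, so $c=H(b)$ is a cycle. Since $zc=0$, we get $0=\partial(zc)=c-z\,\partial c=c$.
\end{proof}

Let $V$ be a nonempty finite totally ordered set. A simplex of $\Delta^V$ is a weakly increasing word in $V$, and a simplex of $P(S)\times\Delta^V$ spells a word in $S\times V$. Write $[w]$ for the exterior product of the letters of a word $w$, and extend linearly. For a chain $c$ in either simplicial set, the Leibniz rule gives
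\begin{equation}\label{e:leib}
\partial[c]=[\partial c]+\eps(c).
\end{equation}

Define $\theta\colon\fp(S)\otimes E(V)\to E(S\times V)=E(V)^{\otimes S}$ by
\begin{equation}\label{e:theta}
\theta(f\otimes1)=\eps(f),\qquad
\theta(f\otimes[x])=[f\times x]\quad\text{for a simplex $x$ of $\Delta^V$}.
\end{equation}
If $x$ or $f$ has two equal adjacent letters, every lattice path repeats a generator, so $[f\times x]=0$. In particular $\theta$ is well defined. It is equivariant in $S$ and natural for weakly increasing maps of $V$, and $u$ acts as the identity. It is a chain map, because $\eps(\partial f)=0$ and, by \eqref{e:leib},
\[
\partial[f\times x]
=[\partial f\times x]+(-1)^{|f|}[f\times\partial x]+\eps(f)\eps(x)
=\theta\bigl(\partial(f\otimes[x])\bigr).
\]
For example, the word $(1,2)$ sends $v_0\cdots v_m$ to $\sum_i(-1)^i\,v_0\cdots v_i\otimes v_i\cdots v_m$. This is the suspended Alexander--Whitney coproduct.

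\begin{proposition}\label{p:key}
The maps $\theta$ make $E(V)$ a $\fp$-coalgebra.
\end{proposition}

\begin{proof}
Every lattice path starts at $(0,0)$, which gives the following property.
\begin{quote}
$(*)$ If $M\ne1$ is a monomial with least letter $v$, then in every nonzero term of $\theta(f\otimes M)$ the tensor factor indexed by $f(0)$ again has least letter $v$.
\end{quote}
We must compare two chain maps
\[
F,G\colon\ \fp(S)\otimes\bigotimes_{s\in S}\fp(T_s)\otimes E(V)\longrightarrow E(T\times V).
\]
Here $F$ composes in $\fp$ and then acts, while $G$ acts by $\fp(S)$ and then by each $\fp(T_s)$ on the factor indexed by $s$.

Take a basis element $b=f\otimes\bigotimes_s g_s\otimes M$. If $M=1$, both maps give $\eps(f)\prod_s\eps(g_s)$. Otherwise let $v$ be the least letter of $M$, and put $s=f(0)$ and $t=g_s(0)$. Every word in the composite of $f$ with the $g$'s begins with $t$, so $(*)$ shows that $F(b)$ is divisible by $(t,v)$. Applying $(*)$ first to $f$ and then to $g_s$ shows that $G(b)$ is also divisible by $(t,v)$. Lemma~\ref{l:cone} gives $F-G=0$.
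\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Since $\theta(f\otimes1)$ is a multiple of $1^{\otimes S}$, the coaction passes to $\bar E(V)=E(V)/k1$. If $f$ omits $s$, every term of $\theta(f\otimes M)$ has $1$ as its factor indexed by $s$, so $f$ acts as zero on $\bar E(V)$. Hence $\bar E(V)$ is an $\fa$-coalgebra. Therefore
\[
N(\Delta^V)=\bar E(V)\otimes L
\]
is a coalgebra over $\fa\otimes\CoEnd(L)=\fj$, naturally in $V$.

Now let $y$ be an $m$-simplex of $Y$. Let $y_\#\colon N(\Delta^m)\to C(Y)$ be the chain map that sends each nondegenerate face of $\Delta^m$ to the corresponding face of $y$. Write $\iota_m$ for the top simplex of $\Delta^m$, and define
\[
a\cdot y=y_\#^{\otimes S}(a\cdot\iota_m),\qquad a\in\fj(S).
\]
This is natural in $Y$. For a face inclusion $\delta$ we have $(\delta^*y)_\#=y_\#\delta_*$, and $\delta_*$ commutes with the cooperations. So each $y_\#$ commutes with the cooperations. The images of the $y_\#$ span $C(Y)$. Hence all the coalgebra identities, including compatibility with $\partial$, pass from the $N(\Delta^m)$ to $C(Y)$.

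Finally, suppose $y=\rho^*y'$ for a surjection $\rho\colon\Delta^m\to\Delta^{m-1}$. As maps to $N(Y)$ we have $y_\#=y'_\#\rho_*$. Since $\rho_*$ commutes with the cooperations and kills $\iota_m$, the image of $a\cdot y$ in $N(Y)^{\otimes S}$ is zero. So the coaction passes to $N(Y)$. Dualizing gives the actions on cochains.
\end{proof}

\section{The homology}\label{s:hom}

\begin{proof}[End of the proof of Theorem~\ref{main}(a)]
The coaction on $N(\Delta^0)=k$ is an operad map $\fj\to\Com$. We show that it is a quasi-isomorphism.

Let $A(S)$ be the augmented chain complex of $P(S)$, graded by word length, with the empty word in degree $0$. Let $\bar A(S)$ be its quotient by the non-surjective words. The chain map
\[
A(S)\to E(S),\qquad f\mapsto[f],
\]
induces a map $q_S$ from $\bar A(S)$ to the top-degree quotient of $E(S)$, which is a copy of $k$. By \eqref{e:theta}, $q_S$ is the map $\fj(S)\to k$, up to a shift of degrees and an overall sign.

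We prove that $q_S$ is a quasi-isomorphism by induction on $|S|$, starting from $q_\emptyset=\mathrm{id}_k$. Let $s\in S$. On both $A(S)$ and $E(S)$, the operation $h$ of prefixing $s$ satisfies $\partial h+h\partial=\mathrm{id}$; in $A(S)$ we make the new position least in its fibre. So both complexes are acyclic, and $A(S)\to E(S)$ is a quasi-isomorphism.

Filter both complexes by letting $F_r$ be spanned by the words with at most $r$ distinct letters. The induced map on $F_r/F_{r-1}$ is the direct sum of the $q_R$ over the $r$-element subsets $R\subseteq S$. By induction and the five lemma, the map on $F_{|S|-1}$ is a quasi-isomorphism. By the five lemma again, so is the map on the quotients by $F_{|S|-1}$, and that map is $q_S$.
\end{proof}

\section{Units}\label{s:units}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Repeat Section~\ref{s:def} with words that carry no fibre orders, and with normalized chains. This gives a quotient $\fs$ of $\fj$, whose basis consists of the surjective words with no equal adjacent letters. The formula for $\Psi$ shows that $u$ is now a two-sided identity. The map $\theta$ ignores fibre orders and kills words with equal adjacent letters, so the coactions factor through $\fs$. The freeness argument is unchanged. So is Section~\ref{s:hom}, because prefixing a letter preserves degenerate words. Thus $\fs\to\Com$, and hence $\fj\to\fs$, are quasi-isomorphisms.

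To add arity zero, we follow \cite{MS} in viewing $\fs$ inside the operad of all natural maps $N(\Delta^V)\to N(\Delta^V)^{\otimes S}$, where $S$ may now be empty. It suffices to show that $\fs$ acts faithfully, and that its image together with $k\eps$ is closed under inserting $\eps$. The passage from simplices to $Y$ then applies unchanged, and the coaction on a point is an isomorphism in arity zero. We may check both claims before tensoring with $L$. There $\eps$ becomes the map $\bar E(V)\to k$ that takes the constant term of $\partial$.

\emph{Faithfulness.} Let $f$ be a basis word of length $d+1$, and let $x=(0,1,\dots,d+1)$. The monomial
\[
\prod_{i=0}^d\,(f(i),i)\,(f(i),i+1)
\]
is nonzero in $\bar E(V)^{\otimes S}$, where $V=\{0,\dots,d+1\}$. It is spelled by the alternating path in $f\times x$. Suppose a path in $g\times x$ spells these same generators in some order. Along it the second coordinate never decreases, and a step that raises the second coordinate keeps the first. This forces the displayed order, so the path is the alternating one and $g=f$. The coefficient of this monomial in $\theta(\sum_g c_g\,g\otimes[x])$ is therefore $\pm c_f$.

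\emph{Inserting $\eps$.} In arity one, $\fs(1)=ku$ and there is nothing to prove. Let $f$ be surjective, $|S|\ge2$ and $s\in S$, and let $M\ne1$ be a monomial. In the identity
\[
\partial\theta(f\otimes M)=\theta(\partial f\otimes M)+(-1)^{|f|}\theta(f\otimes\partial M),
\]
keep only the terms that have a factor $1$ in place $s$ and nowhere else. On the left this gives $\eps$ applied to the factor $s$ of $\theta(f\otimes M)$. The last summand contributes nothing, since each of its terms has either no factor $1$ or all factors $1$. What remains is $\theta(f'\otimes M)$, where $f'$ is the part of $\partial f$ that omits $s$. So inserting $\eps$ in place $s$ of $f$ gives the cooperation of $f'$, read in the alphabet $S\setminus\{s\}$.
\end{proof}

\begin{remark}\label{r:same}
One can instead keep the complexes $\fj(n)$, $n\ge0$, and their cooperations, and gain a two-sided identity by changing the composition. Let $\fw$ be the positive-arity operad obtained by forgetting fibre orders but not normalizing. It has identity $u$, and the coactions factor through it. Ordering fibres from left to right splits the projection, so $\fj=\fw\oplus K$ as equivariant complexes, with $K(0)=k$.

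Let $I$ be the operad consisting of $k$ in arity one, and make $I\oplus K$ an operad in which any composite involving two elements of $K$ is zero. The augmentation in arity one defines an operad map $\fw\to I$. The fibre product $\fw\times_I(I\oplus K)$ is then an operad with identity. Its underlying equivariant complexes are the $\fj(n)$, and it coacts through $\fw$.
\end{remark}

\section{Why the corrections are needed}\label{s:counter}

This section is not used in the proof. In arity one, $\fj(1)_0=ku$, and $\fj(1)_1$ has basis $p,\tau$. Both are the word $(1,1)$, with the left-to-right fibre order for $p$ and the reverse order for $\tau$. Let $\mu\in\fj(2)_0$ be the word $(1,2)$, signed so that it maps to $1\in\Com(2)$. Since $p\times u=u\times p=(p,p)$, we have
\begin{equation}\label{e:rel}
\gamma(\mu;p,u)=\gamma(\mu;u,p).
\end{equation}

\subsection*{There is no right identity}
The map $\Psi$ ignores the fibre orders of its first argument, as noted in \cite[\S2.2]{AJ}. So $\gamma(\tau;cu)=cp\ne\tau$ for every $c\in k$. This contradicts the assertion in \cite[\S4.4]{AJ} that $u$ is the unit.

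\subsection*{There is no counit}
Suppose the positive-arity compositions of $\fj$ extended to $\fj(0)=ke$, compatibly with a map to $\Com$ sending $e$, $u$ and $\mu$ to $1$. Then $\gamma(u;e)=e$ and $\gamma(\mu;e,u)=u$. Also $\gamma(p;e)=0$ for degree reasons, and $\gamma(p;u)=p$. Composing both sides of \eqref{e:rel} with $(e,u)$ gives the contradiction
\[
0=\gamma(\mu;e,p)=\gamma(\gamma(\mu;e,u);p)=p.
\]

\subsection*{Unnormalized chains need a modified formula}
The formula of \cite[\S4.4]{AJ} shuffles, sorts the vertices according to the letters of $f$, and multiplies by the sign of the sorting permutation. On normalized chains this is \eqref{e:theta}, up to the convention for suspension. On unnormalized chains it also keeps the terms in which a vertex is repeated within one tensor factor. For the vertex $v$ of $\Delta^0$ it gives
\[
u\cdot v=v,\qquad \mu\cdot v=\pm v\otimes v,\qquad p\cdot v=\pm s_0v.
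\]
If this were a coaction, \eqref{e:rel} would imply $s_0v\otimes v=\pm v\otimes s_0v$, which is false. The coaction of Section~\ref{s:coaction} discards those terms on the standard simplices. So the assertion of \cite{AJ} that $C(Y)$ is naturally a $\fj$-coalgebra does hold.

\begin{thebibliography}{MM}

\bibitem[AJ]{AJ} M. Adamaszek and J. D. S. Jones, \emph{The symmetric join operad}, arXiv:1110.2989 (2011).

\bibitem[BF]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[BM]{BM} G. Brumfiel and J. Morgan, \emph{Explicit acyclic models and (co)chain operations}, arXiv:2310.03729 (2023).

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. \textbf{58} (1953), 55--106.

\bibitem[FL]{FL} Z. Fiedorowicz and J.-L. Loday, \emph{Crossed simplicial groups and their associated homology}, Trans. Amer. Math. Soc. \textbf{326} (1991), 57--87.

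\bibitem[MS]{MS} J. E. McClure and J. H. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. \textbf{16} (2003), 681--704.

\bibitem[MM]{MM} A. M. Medina-Mardones, \emph{A finitely presented $E_\infty$-prop I: algebraic context}, Higher Structures \textbf{4} (2020), no.~2, 1--21.

\bibitem[P]{P} A. Prout\'e, \emph{Sur la transformation d'Eilenberg--Mac Lane}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{297} (1983), 193--194.

\end{thebibliography}

\end{document}
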